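\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\IC}{\mathsf C^{-1}}
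\newcommand{\Eu}{E_{unif}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Per}{Per}

\title{Periodic Higgs bundles and fields of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex projective curve whose uniformizing Higgs bundle is periodic is defined over a number field. In particular this bundle is not periodic on a generic curve, as Krishnamoorthy and Sheng conjectured. More generally, the monodromy of any periodic Higgs bundle on a hyperbolic curve is locally constant along a spreading-out. This yields the periodic Higgs conjecture for stable Higgs bundles of small rank on generic curves. The polystability conjecture, in contrast, fails on every curve of positive genus.
\end{abstract}

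\maketitle
\tableofcontents

\section{Introduction}

Hitchin \cite{Hi} recovered the hyperbolic metric of a compact Riemann surface from one algebraic object, the uniformizing Higgs bundle. Krishnamoorthy and Sheng \cite{KS} proposed to read arithmetic properties of the curve off the reductions of this bundle, by means of the Higgs--de Rham flow of Lan--Sheng--Zuo \cite{LSZ19}. In this article we show that periodicity under the flow forces the curve to be defined over a number field.

For a smooth projective complex curve $C$ of genus $g\geq1$, the uniformizing Higgs bundle is
$$
\Eu=K_C^{1/2}\oplus K_C^{-1/2},\qquad \theta_{unif}\colon K_C^{1/2}\xrightarrow{\ \sim\ }K_C^{-1/2}\otimes K_C .
$$
A \emph{spreading-out} of a graded Higgs bundle $E$ on $C$ is a model $(\sC,\sE)$ of $(C,E)$ over $S=\Spec A$, for a finitely generated subring $A\subset\C$, with $\sC\to S$ smooth and projective.

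\begin{definition}[\cite{KS,KS2}]
The graded Higgs bundle $E$ is \emph{periodic} if there are a spreading-out and an integer $f\geq 1$ with the following property. For each algebraically closed field $k$ of positive characteristic, each $s\in S(k)$ and each lifting $\tilde s\in S(W_2(k))$ of $s$, the Higgs bundle $\sE_s$ is $f$-periodic with respect to $\sC_{\tilde s}$.
\end{definition}

The meaning of $f$-periodic is recalled at the end of the introduction. In \cite{KS} a proper closed subset of $S$ is excluded and the period is only required to be at most $f$. This gives the same notion, as one sees by shrinking $S$ and replacing $f$ by $f!$.

For $g\geq 2$, Krishnamoorthy and Sheng prove that $\Eu$ is motivic exactly when $C$ has a modular embedding, and that it is then periodic \cite[Theorem 1.7 and \S3.2]{KS}. They conjecture that no other hyperbolic curve has a periodic $\Eu$ \cite[Conjecture 3.4]{KS}. In this direction they rule out the period $f=1$ for a \emph{generic} curve, meaning one whose moduli point dominates $\mathcal M_g$ over $\Z$ \cite[Proposition 1.5]{KS}. They conjecture that a generic curve admits no higher period either. Our main theorem covers all periods and all curves with a transcendental modulus.

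\begin{theorem}[Corollary \ref{cor:elliptic}, Theorem \ref{thm:nonperiodic}]\label{thm:main}
Let $C$ be a smooth projective complex curve of genus $g\geq1$. If $\Eu$ is periodic, then $C$ is defined over $\bar\Q$. In particular, $\Eu$ is not periodic on a generic curve.
\end{theorem}

In genus one the flow can be computed completely.

\begin{proposition}[Corollary \ref{cor:elliptic}]\label{prop:introelliptic}
On a complex elliptic curve $C$, the bundle $\Eu$ is periodic if and only if $C$ is defined over a number field and, at almost all ordinary primes $\fp$, its reduction modulo $\fp^2$ is the canonical lifting. This holds if $C$ has complex multiplication.
\end{proposition}

This corrects \cite[Proposition 1.3]{KS}; see Remark \ref{rem:correction}. In higher genus, Theorem \ref{thm:main} comes from a finiteness statement valid for every curve in large characteristic.

\begin{theorem}[Theorem \ref{thm:liftings}]\label{thm:introliftings}
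For $g\geq2$ and $r\geq1$ there is a constant $p_0(g,r)$ with the following property. Let $C$ be a curve of genus $g$ over an algebraically closed field of characteristic $p\geq p_0(g,r)$, and let $E$ be a stable graded Higgs bundle of rank $r$ on $C$. For each $f$, the $W_2$-liftings of $C$ for which $E$ is $f$-periodic form a finite union of affine subspaces of the space of all liftings. For $E=\Eu$ they form a finite set.
\end{theorem}

The difficulty with $f>1$ is that the intermediate terms of the flow are unknown and might move with the lifting. We run the flow backwards and show that each step leaves finitely many choices. This rests on a bound, uniform in $p$, for the connections with nilpotent $p$-curvature and a prescribed stable graded Higgs bundle (Proposition \ref{prop:bound}). We derive the bound from the closedness of Simpson's Lagrangian leaves in the complex de Rham moduli space, proved by Dimakis--Schulz \cite{DS} in rank two and by Hu \cite{Hu} in all ranks. Only rank two is needed for Theorem \ref{thm:main}.

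Since the bound is uniform, it also lets us return to characteristic zero. A periodic Higgs bundle $E$ is semistable of degree zero. Write $\rho_E$ for the semisimple representation of $\pi_1(C)$ which the Hitchin--Simpson correspondence attaches to the sum of its stable factors.

\begin{theorem}[Theorem \ref{thm:isomonodromy}]\label{thm:introiso}
Every periodic Higgs bundle on a complex curve of genus $g\geq2$ has a spreading-out $(\sC,\sE)/S$ such that the conjugacy class of $\rho_{\sE_b}$ is locally constant in $b\in S(\C)$.
\end{theorem}

The periodic Higgs conjecture \cite[Conjecture 4.1]{KS} predicts that periodic Higgs bundles are motivic. It is established in \emph{loc.\ cit.} in rank one. Combining Theorem \ref{thm:introiso} with results of Biswas--Gupta--Mj--Whang \cite{BGMW} and Landesman--Litt \cite{LaL}, we obtain cases of higher rank.

\begin{corollary}[Corollary \ref{cor:generic}]
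Let $E$ be a stable periodic Higgs bundle of rank $r$ on a generic curve of genus $g\geq2$. If $r\leq2$ or $r<\sqrt{g+1}$, then $\rho_E$ has finite image. In particular $E$ is motivic.
\end{corollary}

Without a stability hypothesis the conjecture is false, and so is the polystability conjecture \cite[Conjecture 1.11]{KS}.

\begin{proposition}[Proposition \ref{prop:counterexample}]
Every complex curve of genus $g\geq1$ carries a one-periodic Higgs bundle of rank $2g+1$ which is not polystable.
\end{proposition}

\begin{remark}
The closest precedent for Theorem \ref{thm:main}, besides \cite{KS}, is the work of Li and Sheng \cite{LS}. They prove its analogue for $\mathbb P^1$ minus four points, where the period is automatically one. For $E=\Eu$ and $f=1$, the finiteness in Theorem \ref{thm:introliftings} can be deduced from S. Mochizuki's finiteness theorem for nilpotent indigenous bundles \cite{MoS}; see also \cite{LSYZ}. The dependence of the inverse Cartier transform on the lifting goes back to Ogus--Vologodsky \cite{OV}, and Pan--Yu \cite{PY} study the parallel question for the $p$-adic Simpson correspondence. Lam and Litt \cite{LL1,LL2} relate non-abelian Hodge theory in characteristic $p$ to isomonodromy. They start from a Picard--Fuchs equation or from the $p$-curvature of the isomonodromy foliation. In Theorem \ref{thm:introiso} no arithmetic connection in characteristic zero is given: the connections in the flow depend on $p$.
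\end{remark}

\begin{remark}
Theorem \ref{thm:main} reduces \cite[Conjecture 3.4]{KS} to curves over $\bar\Q$. We do not settle that case. There each prime offers a single lifting, so our method does not apply. Proposition \ref{prop:introelliptic} shows that already in genus one the remaining question concerns congruences modulo $p^2$, like the question whether there are infinitely many non-Wieferich primes.
\end{remark}

We end with our conventions. Curves are smooth, projective and geometrically connected. Higgs fields and connections are often left out of the notation. A graded Higgs bundle is $E=\bigoplus E^i$ with $\theta(E^i)\subset E^{i-1}\otimes K_C$. Gradings and filtrations are taken up to shift. \emph{Stable} means geometrically stable as a Higgs bundle. A \emph{Hodge filtration} is a finite decreasing Griffiths transverse filtration by subbundles with semistable graded Higgs bundle. To \emph{shrink} $\Spec A$ is to invert a nonzero element of $A$. We write $\End^iE$ for the sheaf of endomorphisms of degree $i$, and set
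$$
\sK_i=\bigl[\End^iE\xrightarrow{[\theta,-]}\End^{i-1}E\otimes K_C\bigr]\qquad\text{(in degrees $0$ and $1$).}
$$

From now on $k$ is algebraically closed of odd characteristic $p$, larger than the ranks considered. For a curve $C/k$, the set $\Lift(C)$ of isomorphism classes of $W_2(k)$-liftings is a torsor under $H^1(C,T_C)$. Each $\tilde C\in\Lift(C)$ gives an inverse Cartier transform $\IC_{\tilde C}$ \cite{OV}. It is an exact, fully faithful functor from nilpotent Higgs bundles of exponent less than $p$ to flat bundles with nilpotent $p$-curvature, and it multiplies degrees by $p$. We use its description in \cite{LSZ15}. Cover $C$ by affine opens $U_0,U_1$, and lift the absolute Frobenius $F$ to $\tilde F_j$ over $U_j$. Put $\zeta_j=d\tilde F_j/p$ and $h=(\tilde F_0^*-\tilde F_1^*)/p\in\Gamma(U_{01},F^*T_C)$. Then $\IC_{\tilde C}(E)$ is obtained by gluing
\begin{equation}\label{eq:cartier}
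\bigl(F^*E|_{U_j},\ \nabla_{can}+\zeta_j(F^*\theta)\bigr)\quad\text{along}\quad \exp\bigl(h(F^*\theta)\bigr).
\end{equation}
The same formulas produce an integrable connection on a lifted smooth variety of any dimension. A graded Higgs bundle $E$ is \emph{$f$-periodic with respect to $\tilde C$} if there is a flow
$$
E_0=E,\qquad V_i=\IC_{\tilde C}(E_i),\qquad E_{i+1}=\Gr_{Fil_i}V_i\qquad(0\leq i<f),
$$
with Hodge filtrations $Fil_i$, such that $E_f\cong E$. This forces $\deg E=0$.

\section{Elliptic curves}

Twisting by a two-torsion line bundle does not affect periodicity, so we take $K_C^{1/2}=\sO_C$. Let $N$ be the nonsplit extension of $\sO_C$ by itself.

\begin{proposition}\label{prop:elliptic}
Let $C/k$ be an elliptic curve and $\tilde C\in\Lift(C)$.
\begin{itemize}
\item[(i)] If $C$ is supersingular, then $(N,0)$ and $\Eu$ are both $2$-periodic.
\item[(ii)] If $C$ is ordinary, then $(N,0)$ is $1$-periodic. The bundle $\Eu$ is $1$-periodic if $\tilde C$ is the canonical lifting, and has no period otherwise.
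\end{itemize}
\end{proposition}

\begin{proof}
A line $\ell\subset H^1_{dR}(C)$ determines a nonsplit extension $V_\ell$ of $(\sO_C,d)$ by itself. Let $\ell_0=H^0(C,K_C)$. The bundle of $V_{\ell_0}$ is trivial, and a constant line in it which is not horizontal is a Hodge filtration with graded object $\Eu$.

For $\ell\neq\ell_0$ the bundle of $V_\ell$ is $N$. A line subbundle occurring in a Hodge filtration has degree $\geq0$, because the graded object is semistable. So it is the horizontal subbundle $\sO_C\subset N$. Hence the possible graded objects of $V_\ell$ are $(N,0)$ and $(\sO_C^{\oplus2},0)$. For the same reason, $(\sO_C^{\oplus2},0)$ flows only to itself.

Now $(N,0)$ and $\Eu$ are non-isomorphic nonsplit extensions of $(\sO_C,0)$ by itself. As $\IC_{\tilde C}$ is exact and fully faithful, their images are $V_{\ell_1}$ and $V_{\ell_2}$ with $\ell_1\neq\ell_2$. We have $\ell_1=\ell_0$ if and only if $F^*N$ splits, that is, if and only if $C$ is supersingular. By \eqref{eq:cartier}, $\ell_2=\ell_0$ if and only if the class of $h$ vanishes, that is, if and only if $F$ lifts to $\tilde C$ (compare \cite[Lemma 2.2]{KS}). The latter holds precisely when $C$ is ordinary and $\tilde C$ is canonical \cite[Appendix]{MS}.

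In case (i) we thus have a flow from $(N,0)$ to $\Eu$ and back. In case (ii), $(N,0)$ flows to itself and can never reach $\Eu$. So $\Eu$ returns to itself only if $\ell_2=\ell_0$, and then it does so in one step.
\end{proof}

\begin{corollary}\label{cor:elliptic}
Let $C$ be a complex elliptic curve. Then $(N,0)$ is periodic. The bundle $\Eu$ is periodic if and only if $C$ has a model over a number field which is the canonical lifting modulo $\fp^2$ at almost all ordinary primes $\fp$. Curves with complex multiplication have this property.
\end{corollary}

\begin{proof}
The first assertion is immediate. Suppose $j(C)$ is transcendental. Any spreading-out can be shrunk so that $S$ is smooth over $\Z$ and the Kodaira--Spencer map is everywhere nonzero. Then $S$ has ordinary points, and every lifting of such a fibre is of the form $\sC_{\tilde s}$. So $\Eu$ is not periodic.

If $j(C)$ is algebraic, then after enlarging $A$ any spreading-out is the pullback, along a smooth dominant map, of a model over a localized number ring. The criterion then follows from Proposition \ref{prop:elliptic}. If $C$ has complex multiplication, then by Deuring's theory the Frobenius endomorphism lifts at almost all ordinary primes, so the lifting is canonical.
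\end{proof}

\begin{remark}\label{rem:correction}
Curves with complex multiplication have infinitely many supersingular primes. So Corollary \ref{cor:elliptic} contradicts \cite[Proposition 1.3, Theorem 1.4]{KS}. The proofs of Lemmas 2.1 and 2.8 of \emph{loc.\ cit.} treat the canonical connection on $F^*N\cong\sO_C^{\oplus2}$, for supersingular $C$, as the trivial one. It is not trivial, since its Cartier descent is $N$.
\end{remark}

\section{Hyperbolic curves}

In this section $g\geq2$. The first subsection bounds the connections that can precede a given term of a flow. The second applies this bound to the liftings of a fixed curve, and the third completes the proof of Theorem \ref{thm:main}.

\subsection{Connections with nilpotent $p$-curvature}

\begin{setup}\label{setup}
Let $A\subset\C$ be a finitely generated subring and $\sC$ a curve of genus $g$ over $S=\Spec A$. Let $\sE$ be a relative graded Higgs bundle whose fibres are stable of rank $r$ and degree zero.
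\end{setup}

By Lemma \ref{lem:leaf}, after shrinking $S$, filtered flat bundles with graded object $\sE$ are parametrized by an affine space
$$
\sL=\Spec A[z_1,\dots,z_d].
$$
It carries a universal family $\sV$. We write $\sV_z$ for the flat bundle at a point $z$.

\begin{proposition}\label{prop:bound}
After shrinking $S$, there is a finite set $\Xi\subset A$ with the following property. Let $\K$ be a field of positive characteristic with a non-archimedean absolute value. If $z\in\sL(\K)$ lies over $s\in S(\K)$ and $\sV_z$ has nilpotent $p$-curvature, then
$$
|z_j|\leq\max_{a\in\Xi}|a(s)|\qquad(1\leq j\leq d).
$$
\end{proposition}

Note that $s$ need not be integral, so the curve may degenerate. Nilpotence is expressed by equations whose degree grows with $p$. We replace it by a weaker condition that does not involve $p$, using the lattices of G\'erard and Levelt \cite{GL}.

Let $\K$ be any non-archimedean valued field. Let $O\subset\K(x)$ be the valuation ring of the Gauss norm and $\fm$ its maximal ideal. Both are preserved by $\partial=d/dx$. Let $(M,D)$ be a differential module over $(\K(x),\partial)$ with basis $e_1,\dots,e_n$, and put
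$$
\Lambda_m=\sum_{0\leq l\leq m}\ \sum_j O\cdot D^le_j .
$$
Then $D\Lambda_m\subset\Lambda_{m+1}$.

\begin{lemma}\label{lem:lattice}
If $D$ is nilpotent, then $\Lambda_{n-1}=\Lambda_n$.
\end{lemma}

\begin{proof}
The module $\Lambda=\bigcup\Lambda_m$ is finitely generated, hence free of rank $n$, and $D$ acts on $\Lambda/\fm\Lambda$. Let $\bar\Lambda_m$ be the image of $\Lambda_m$ in this quotient, with $\bar\Lambda_{-1}=0$. If $\bar\Lambda_{m-1}=\bar\Lambda_m$, then this subspace is $D$-stable and contains the images of the $e_j$, so it is the whole space. Thus the chain increases strictly until it fills $\Lambda/\fm\Lambda$, which has happened by $m=n-1$. Nakayama's lemma gives $\Lambda_{n-1}=\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Choose a nonconstant rational function $x$ on the generic fibre of $\sC$. After shrinking $S$, there are a monic $q\in A[x]$ and a nonempty open $U\subset\sC$, finite \'etale over $\Spec A[x,1/q]$, such that $\Gamma(U,\sE)$ is free over $A[x,1/q]$, say of rank $n$. On the affine scheme $U\times_S\sL$ the filtration of $\sV$ splits. So the sections of $\sV$ there have a basis $e_1,\dots,e_n$ over $\sO(\sL)[x,1/q]$.

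Put $D=\nabla_\partial$. Let $J_m$ be the set of $n\times n$ minors of the matrix with columns $D^le_j$, $l\leq m$. Choose $c$ with $q^cJ_n\subset\sO(\sL)[x]$. Let $\Phi\subset\Psi\subset\sO(\sL)$ be the finite sets of nonzero coefficients of the polynomials in $q^cJ_{n-1}$ and in $q^cJ_n$, respectively. Since $1\in J_0$ and $q$ is monic, $1\in\Phi$.

For a valued field $\K$ and $z\in\sL(\K)$, the generic stalk of $\sV_z$ is a differential module over $\K(x)$ with basis $(e_j)$. Two nested lattices agree if and only if their top exterior powers do. Since the Gauss norm is multiplicative,
\begin{equation}\label{eq:criterion}
\Lambda_{n-1}=\Lambda_n\iff\max_{\varphi\in\Phi}|\varphi(z)|=\max_{\psi\in\Psi}|\psi(z)| .
\end{equation}

We claim that for each $\varphi\in\Phi$ the ring extension
$$
R_\varphi:=A[\psi/\varphi:\psi\in\Psi]\ \subset\ R'_\varphi:=\sO(\sL)[1/\varphi]
$$
becomes finite after applying $\otimes_A\C$. The corresponding morphism of complex varieties is affine, so it suffices to check the valuative criterion of properness for $\C[[t]]$.

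Let $C=\sC\times_A\C$, and let $z$ be a $\C((t))$-point of $\sL\times_A\C$ with $|\psi(z)|\leq|\varphi(z)|$ for all $\psi\in\Psi$. By \eqref{eq:criterion}, $\Lambda_{n-1}$ is $D$-stable. Let $O'\supset O$ be the local ring of $C_{\C[[t]]}$ at the generic point of the special fibre. There $\partial$ generates the relative tangent sheaf, so $O'\Lambda_{n-1}$ is an $O'$-lattice preserved by the connection. The sections of $\sV_z$ lying in this lattice form a reflexive coherent sheaf on the regular surface $C_{\C[[t]]}$, hence a vector bundle (compare \cite{La}). The connection is regular on it in codimension one, hence everywhere. So the moduli point of $\sV_z$ extends to a $\C[[t]]$-point of $M_{dR}(C,r)$. By Corollary \ref{cor:closed}, $z$ extends to a $\C[[t]]$-point of $\sL\times_A\C$. Thus $|\varphi(z)|\leq1$. Also $|\varphi(z)|\geq1$, because $1\in\Psi$. Hence $\varphi(z)$ is a unit, which proves the claim.

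By faithful flatness the extension is already finite over the fraction field of $A$. After shrinking $S$, each $z_j$ therefore satisfies, for each $\varphi$, a monic equation whose coefficients are polynomials over $A$ in the $\psi/\varphi$. Let $\Xi$ consist of $1$ and all the coefficients of these polynomials.

Now let $z$ be as in the statement. As $\partial^p=0$, the operator $D^p$ is the $p$-curvature evaluated at $\partial$. So $D$ is nilpotent. By Lemma \ref{lem:lattice} and \eqref{eq:criterion}, some $\varphi\in\Phi$ satisfies $|\psi(z)|\leq|\varphi(z)|$ for all $\psi\in\Psi$; in particular $\varphi(z)\neq0$. Then $z_j$ is a root of a monic polynomial whose coefficients have absolute value at most $\max_\Xi|a(s)|$. This number is at least $1$, so it bounds $|z_j|$.
\end{proof}

\begin{corollary}\label{cor:finite}
There is a constant $p_0(g,r)>\max(r,2)$ such that the following holds for $p\geq p_0(g,r)$. Let $E$ be a stable graded Higgs bundle of rank $r$ and degree zero on a curve $C/k$ of genus $g$. Then, up to isomorphism, only finitely many flat bundles with nilpotent $p$-curvature have a Hodge filtration with graded object $E$.
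\end{corollary}

\begin{proof}
By stability, the grading of $E$ has no gaps, and consecutive Harder--Narasimhan slopes of the underlying bundle differ by at most $2g-2$. Stability is also an open condition. So there is a family of such pairs $(C,E)$, over a scheme of finite type over $\Z$, which contains every such pair as a geometric fibre. By noetherian induction, the base has a finite stratification by integral affine schemes $S$, each of which either has positive characteristic or satisfies the conclusion of Proposition \ref{prop:bound}. Take $p_0$ larger than the positive characteristics that occur.

For $p\geq p_0$, the pair $(C,E)$ is then the fibre at a point $s\in S(k)$ of a stratum of the second kind. The locus of nilpotent $p$-curvature is closed in $\sL_s=\A^d_k$. If it were infinite, it would contain an integral affine curve. Some $z_j$ would have a pole at a place of the function field of that curve, whereas $|a(s)|\leq1$ there for all $a\in A$. This contradicts Proposition \ref{prop:bound}.
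\end{proof}

\subsection{Periodic liftings}

Let $E$ be a graded Higgs bundle on $C/k$. Let $\Per_f(E)\subset\Lift(C)$ be the set of liftings for which $E$ is $f$-periodic. The Higgs field is a map of complexes $T_C\to\sK_{-1}$, and we put
$$
\fn(E)=\ker\bigl(H^1(C,T_C)\to\mathbb H^1(C,\sK_{-1})\bigr).
$$
Thus the class of $\xi\in\Gamma(U_{01},T_C)$ lies in $\fn(E)$ if and only if
\begin{equation}\label{eq:kernel}
\theta(\xi)=\eta_0-\eta_1\quad\text{for some }\eta_j\in\Gamma(U_j,\End^{-1}E)\text{ with }[\theta,\eta_j]=0 .
\end{equation}
For $\Eu$ the map $T_C\to\sK_{-1}$ is an isomorphism, so $\fn(\Eu)=0$.

\begin{theorem}\label{thm:liftings}
Let $E$ be stable of rank $r$, and let $p\geq p_0(g,r)$. Then $\Per_f(E)$ is a finite disjoint union of affine subspaces. The subspace through $\tilde C$ is
$$
\tilde C+\bigcap_{i=0}^{f-1}\fn(E_i),
$$
where the $E_i$ are the terms of the periodic flow for $\tilde C$. These terms are all stable. In particular $\Per_f(\Eu)$ is finite.
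\end{theorem}

We first describe the effect of changing the lifting. For $\xi\in\Gamma(U_{01},T_C)$, let $E^\xi$ be the Higgs bundle obtained by gluing $E|_{U_0}$ to $E|_{U_1}$ along $\exp\theta(\xi)$. Translating $\tilde C$ by the class of $\xi$ means regluing it by $1\pm p\xi$. For a Frobenius lifting $\tilde F$ and a local function $y$,
$$
(1+p\xi)\,\tilde F^*\,(1-p\xi)(y)=\tilde F^*y-p\,\xi(y)^p .
$$
So $h$ changes by $\pm F^*\xi$. With the appropriate sign convention for the torsor $\Lift(C)$, formula \eqref{eq:cartier} gives
\begin{equation}\label{eq:twist}
\IC_{\tilde C+\xi}(E)\cong\IC_{\tilde C}(E^\xi).
\end{equation}

\begin{lemma}\label{lem:twist}
Let $E,G$ be stable graded Higgs bundles of degree zero.
\begin{itemize}
\item[(i)] If $E^\xi\cong G^{\xi'}$ as Higgs bundles, then $E\cong G$ as graded Higgs bundles.
\item[(ii)] $E^\xi\cong E^{\xi'}$ if and only if the class of $\xi-\xi'$ lies in $\fn(E)$.
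\end{itemize}
\end{lemma}

\begin{proof}
The subbundles $W_j=\bigoplus_{i\leq j}E^i$ glue to a filtration of $E^\xi$ with $\theta W_j\subset W_{j-1}\otimes K_C$ and graded object $E$. So (i) follows from Lemma \ref{lem:leading}(i).

By the same lemma, an isomorphism $E^\xi\to E^{\xi'}$ preserves $W$. It induces a scalar on $E$, which we may take to be $1$. On $U_j$ it then has the form $1+\eta_j+(\text{terms of degree}\leq-2)$, and each homogeneous term commutes with $\theta$. The degree $-1$ part of the gluing condition is \eqref{eq:kernel} for $\xi-\xi'$.

Conversely, assume \eqref{eq:kernel} for $\xi-\xi'$. Then $\eta_0,\eta_1,\theta(\xi),\theta(\xi')$ commute with each other, and any product of $r$ of them vanishes, where $r<p$ is the rank. So the maps $\exp\eta_j$ glue to an isomorphism $E^\xi\to E^{\xi'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liftings}]
Suppose that a term $E_i$ of a periodic flow has a nonzero proper Higgs subbundle $G$ of degree $\geq0$. The graded object of $\IC(G)\subset V_i$ is a Higgs subsheaf of $E_{i+1}$ of the same rank and of degree $p\deg G$. Saturating and repeating, we contradict the stability of $E_f\cong E$. So all the $E_i$ are stable. By Lemma \ref{lem:leading}(i), the periodic flow is then determined by the lifting.

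Fix $\tilde C_0\in\Lift(C)$. As $\tilde C_0+\xi$ runs through $\Per_f(E)$, we show by descending induction on $i$ that $E_i$ takes finitely many values up to isomorphism. This is clear for $i=f$. Assume it for $E_{i+1}$. The flat bundle $V_i$ has nilpotent $p$-curvature and graded object $E_{i+1}$, so it takes finitely many values by Corollary \ref{cor:finite}. By \eqref{eq:twist}, $V_i\cong\IC_{\tilde C_0}(E_i^\xi)$. Hence $V_i$ determines the Higgs bundle $E_i^\xi$. By Lemma \ref{lem:twist}(i) it determines $E_i$, whatever $\xi$ is. This completes the induction.

Thus only finitely many sequences $(E_i,V_i)_{0\leq i<f}$ occur. If $\tilde C$ gives one of them, then $\tilde C+\xi$ gives the same one if and only if $\IC_{\tilde C+\xi}(E_i)\cong\IC_{\tilde C}(E_i)$ for all $i$. By \eqref{eq:twist} and Lemma \ref{lem:twist}(ii), this says that $\xi\in\bigcap_i\fn(E_i)$.
\end{proof}

\subsection{Non-periodicity for transcendental curves}

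\begin{theorem}\label{thm:nonperiodic}
Let $C$ be a complex curve of genus $g\geq2$ which is not defined over $\bar\Q$. Every spreading-out of $(C,\Eu)$ can be shrunk so that the following holds. For every $s\in S(k)$ and every $f$, there is a lifting $\tilde s$ for which $\Eu$ on $\sC_s$ is not $f$-periodic. If $k$ is uncountable, one $\tilde s$ works for all $f$.
\end{theorem}

\begin{proof}
Shrink $S$ so that it is smooth over $\Z$ and all primes below $p_0(g,2)$ are invertible. By hypothesis the image of $S_\Q$ in $\mathcal M_g$ has positive dimension. The Kodaira--Spencer map is therefore nonzero at the generic point, and after shrinking it is nonzero at every point.

The liftings $\tilde s$ form a torsor under the tangent space of $S/\Z$ at $s$. The map $\tilde s\mapsto\sC_{\tilde s}\in\Lift(\sC_s)$ is affine, and its linear part is the Kodaira--Spencer map up to sign. So its image is an affine subspace of positive dimension. By Theorem \ref{thm:liftings}, each $\Per_f(\Eu)$ is finite, and the union over all $f$ is countable.
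\end{proof}

Together with Corollary \ref{cor:elliptic}, this proves Theorem \ref{thm:main}.

\section{Periodic Higgs conjecture}

\subsection{Isomonodromy}

\begin{theorem}\label{thm:isomonodromy}
Let $E$ be a periodic Higgs bundle on a complex curve of genus $g\geq2$. There is a spreading-out $(\sC,\sE)/S$ such that the conjugacy class of $\rho_{\sE_b}$ is locally constant in $b\in S(\C)$.
\end{theorem}

We shall find an isomonodromic family with graded object $\sE$ modulo every large prime. Proposition \ref{prop:bound} bounds the degrees of these families, and so one exists in characteristic zero. We begin by reducing to the stable case.

\begin{lemma}\label{lem:factors}
The stable factors of a periodic Higgs bundle are graded and periodic.
\end{lemma}

\begin{proof}
The Higgs subbundles of $E$ of degree zero and minimal positive rank form a projective scheme. The grading defines a $\mathbb G_m$-action on it, and a fixed point is a graded stable subbundle. So $E$ has a Jordan--H\"older filtration by graded subbundles, with factors $G_1,\dots,G_m$. Enlarging $A$ preserves periodicity, so we may spread this filtration out, with stable factors in all fibres.

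Consider an $f$-periodic flow of a reduction of $E$. A filtration of $E_i$ by graded Higgs subbundles of degree zero induces one of $E_{i+1}$; its terms are saturated because $E_{i+1}$ is semistable. The new factors arise from the old ones by one step of a flow. After $f$ steps we get a filtration of $E_f\cong E_0$ with $m$ nonzero factors of degree zero. It must be a Jordan--H\"older filtration, so its factors are a permutation of the $G_a$. The grading of a stable Higgs bundle is unique up to shift. Hence each $G_a$ is $(m!f)$-periodic.
\end{proof}

Assume from now on that $E$ is stable. Choose a spreading-out as in Setup \ref{setup} on which it is $f$-periodic. Shrink $S$ so that it is smooth over $\Z$, the primes below $p_0(g,r)$ are invertible, and Proposition \ref{prop:bound} holds. The elements of $A$ algebraic over $\Q$ form a localized number ring $\fo$. By resolution of singularities, after inverting an integer we may also assume the following.
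\begin{itemize}
\item $S$ is the complement of a relative divisor $\Delta$ in a smooth projective $\fo$-scheme $\bar S$ with geometrically connected fibres.
\item $\Xi\subset M:=H^0(\bar S,\sO(m\Delta))$ for some $m$. The $\fo$-module $M$ is free and its formation commutes with base change.
\item $\Omega_{A/\fo}$ is a free $\fo$-module (by generic freeness).
\end{itemize}

Let $\pi\colon X\to Y$ be a curve over an affine scheme $Y$, essentially smooth over some base ring. Call a relative connection $(V,\nabla)$ \emph{horizontal} if $\nabla$ lifts to a connection $V\to V\otimes\Omega_X$ with curvature in $\End V\otimes\pi^*\Omega_Y^2$. Lifts exist on affine opens, and they form a torsor under $\End V\otimes\pi^*\Omega_Y$. Their differences, together with their curvatures taken in $\Omega^2_X/\pi^*\Omega^2_Y=\Omega_{X/Y}\otimes\pi^*\Omega_Y$, form a \v Cech cocycle. Its class
$$
\kappa(V)\in H^1_{dR}(X/Y,\End V)\otimes\Omega_Y
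$$
is functorial in $Y$ and vanishes if and only if $V$ is horizontal.

Apply this to $\sV$ over $Y=\sL$. On every fibre, $H^0_{dR}(\End\sV_z)$ has dimension one by Lemma \ref{lem:leading}(i), and so has $H^2_{dR}$ by duality. As $\sL$ is reduced, the relative $H^1_{dR}$ is locally free and commutes with base change. Writing it as a summand of a free module, we obtain finitely many forms $\omega_l\in\Gamma(\sL,\Omega_{\sL/\fo})$ such that, for $z\colon Y\to\sL$,
\begin{equation}\label{eq:forms}
\sV_z\text{ is horizontal}\iff z^*\omega_l=0\text{ for all }l .
\end{equation}

\begin{lemma}\label{lem:modp}
Let $\fp$ be a maximal ideal of $\fo$, and let $\K$ be the function field of the fibre $S_\fp$. There is a point $z\in\sL(\K)$, over the generic point of $S_\fp$, such that $\sV_z$ is horizontal and has nilpotent $p$-curvature.
\end{lemma}

\begin{proof}
The ring $\tilde\K=A_{\fp A}/p^2$ is a formally smooth lifting of $\K$, so it has a Frobenius lifting $\phi$. The map $a\mapsto(\bar a,(\phi(a)-a^p)/p)$ is a ring homomorphism $\tilde\K\to W_2(\bar\K)$ compatible with Frobenius. It defines a lifting $\tilde s$ of the geometric generic point $s$ of $S_\fp$. Let $(E_i,V_i)$ be the $f$-periodic flow of $\sE_s$ for this lifting.

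Choose Frobenius liftings $\tilde F_j$ extending $\phi$ on an affine cover $U_0,U_1$ of $\sC_{\tilde\K}$. With these choices, \eqref{eq:cartier} shows that $V_i$ is defined over $\K$ if $E_i$ is. By Lemma \ref{lem:leading}(ii), the same then holds for $Fil_i$ and $E_{i+1}$. So the whole flow is defined over $\K$. The isomorphism $E_f\cong E_0$ can be chosen over $\K$, as $\Hom$ commutes with field extension. Thus $V_{f-1}$ gives a point $z\in\sL(\K)$ with nilpotent $p$-curvature.

It remains to prove horizontality. The liftings of $s$ sweep out an affine subspace of $\Per_f(\sE_s)$. Since $\bar\K$ is infinite, it lies in one of the finitely many pieces in Theorem \ref{thm:liftings}. Hence the image of the Kodaira--Spencer map lies in $\fn(E_{f-1})$. Let $(\partial_a)$ be a basis of the derivations of $\K$, and lift $\partial_a$ to $\partial_{a,j}$ on $U_j$. Write $\theta$ for the Higgs field of $E_{f-1}$. By \eqref{eq:kernel},
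$$
\theta(\partial_{a,0}-\partial_{a,1})=\eta_{a,0}-\eta_{a,1},
$$
where the $\eta_{a,j}$ are defined over $\K$, have degree $-1$, and commute with $\theta$. Setting $\Theta(\partial_{a,j})=\eta_{a,j}$ therefore extends $\theta$ to a map
$$
\Theta\colon E_{f-1}\to E_{f-1}\otimes\Omega_{\sC_\K/\F_p}.
$$
The commutators $[\eta_{a,j},\eta_{b,j}]$ glue to a Higgs endomorphism of degree $-2$, which vanishes by stability. So $\Theta$ is a nilpotent Higgs field on $\sC_\K$ regarded as a localization of a smooth $\F_p$-variety.

Form its inverse Cartier transform with the same $\tilde F_j$. Both liftings restrict to $\phi$. So $h$ kills $F^*\pi^*\Omega_\K$, and $\zeta_j$ maps $F^*\pi^*\Omega_\K$ into $\pi^*\Omega_\K$. By \eqref{eq:cartier}, the resulting integrable connection has the same bundle and the same relative part as $V_{f-1}$. Hence $V_{f-1}$ is horizontal.
\end{proof}

\begin{proposition}\label{prop:section}
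For each embedding $\fo\to\C$, the projection $\sL\to S$ has a section $z$ over $B=S\times_\fo\C$ such that $\sV_z$ is horizontal.
\end{proposition}

\begin{proof}
For an $\fo$-algebra $R$, a tuple $(z_j)\in(M\otimes R)^d$ defines a section of $\sL$ over $S\times_\fo R$. Since $\Omega_{A/\fo}$ is free over $\fo$, the equations $z^*\omega_l=0$ cut out a closed subscheme $Z$ of the finite-dimensional affine $\fo$-space of such tuples.

Let $z$ be the point given by Lemma \ref{lem:modp}. Apply Proposition \ref{prop:bound} to the absolute values of $\K$ attached to the prime divisors of $\bar S_\fp$. Since $\Xi\subset M$, we obtain
$$
z_j\in H^0(\bar S_\fp,\sO(m\Delta))=M\otimes\fo/\fp .
$$
By \eqref{eq:forms}, $Z$ thus has a point over every $\fp$. By Chevalley's theorem its generic fibre is nonempty, so it has a complex point over each embedding of $\fo$.
\end{proof}

To pass from the family $\sV_z$ to the representations $\rho_{\sE_b}$, we need two analytic facts. Recall that a harmonic bundle carries a flat $\lambda$-connection $\mathbb D^\lambda$ for each $\lambda\in\C$, with the Higgs bundle at $\lambda=0$.
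\begin{itemize}
\item[(a)] Let $\lambda\neq0$. On a smooth quasi-projective complex variety, a flat $\lambda$-connection with irreducible local system is the $\mathbb D^\lambda$ of a harmonic bundle. This is T. Mochizuki's theorem \cite[Theorem 1.1 and \S6]{MoT}, applied to the local system with its trivial filtration.
\item[(b)] On a projective curve, send a stable $\lambda$-connection of degree zero to the monodromy of $\mathbb D^1$ for its harmonic bundle. This is a continuous map from the stable locus of the Hodge moduli space, including $\lambda=0$, to the character variety. It is the twistor projection \cite[\S4]{Sim97}.
\end{itemize}
The argument below is in the spirit of the non-abelian theorem of the fixed part; see \cite{EK} and the references there.

\begin{proof}[Proof of Theorem \ref{thm:isomonodromy}]
The conclusion survives enlarging $A$, so by Lemma \ref{lem:factors} we may assume that $E$ is stable. Let $B$ and $z$ be as in Proposition \ref{prop:section}. In \'etale coordinates, a small ball in $B$ is swept out by the preimages of the lines through its centre. So it suffices to prove local constancy along each smooth connected affine algebraic curve $B'\to B$.

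As $\Omega^2_{B'}=0$, the relative connection of $V=\sV_z$ extends to a flat connection $\nabla$ on the surface $\sC_{B'}$. It is irreducible on every fibre, because $\Gr V_b=\sE_b$ is stable. For $\lambda\neq0$, fact (a) realizes $(V,\lambda\nabla)$ as the $\mathbb D^\lambda$ of a harmonic bundle on $\sC_{B'}$. Let $\mathbb V_\lambda$ be the local system of the corresponding $\mathbb D^1$. The character of $\mathbb V_\lambda|_{\sC_b}$ is locally constant in $b$.

By the Rees construction, $(V_b,\lambda\nabla)$ tends to $\sE_b$ in the Hodge moduli space as $\lambda\to0$. Harmonic bundles restrict to harmonic bundles on the fibres. So by (b), the character of $\mathbb V_\lambda|_{\sC_b}$ tends to that of $\rho_{\sE_b}$ for each $b$. On a disc in $B'$, the latter is thus a pointwise limit of constant functions of $b$, and hence constant.
\end{proof}

\subsection{Generic curves}

\begin{corollary}\label{cor:generic}
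Let $E$ be a periodic Higgs bundle of rank $r$ on a generic curve of genus $g\geq2$. Then the class of $\rho_E$ has finite orbit under the mapping class group. If $r\leq2$ or $r<\sqrt{g+1}$, then $\rho_E$ has finite image; if moreover $E$ is stable, then $E$ is motivic.
\end{corollary}

\begin{proof}
Take $S$ as in Theorem \ref{thm:isomonodromy}, smooth over $\Z$. Let $B$ be the component of $S_\C$ containing the point $A\subset\C$. It dominates $\mathcal M_{g,\C}$, so the image of $\pi_1(B)$ in the mapping class group has finite index. This image fixes the class of $\rho_E$.

A representation with finite orbit has finite image if $r<\sqrt{g+1}$ \cite[Theorem 1.2.1]{LaL}. This includes $r=1$. The same holds for semisimple representations into $\mathrm{SL}_2(\C)$ when $g\geq2$ \cite[Theorem A]{BGMW}. For $r=2$, the character $\det\rho_E$ has finite order by the case $r=1$. It has a square root, because $H_1(C,\Z)$ is free. Twisting by the inverse of that root reduces us to $\mathrm{SL}_2(\C)$.

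Finally, if $E$ is stable and $\rho_E$ is finite, then $E$ is a direct factor of $(\pi_*\sO_{C'},0)$ for a finite \'etale cover $\pi\colon C'\to C$. This is the graded Higgs bundle of the Gau\ss--Manin system of $\pi$ in degree zero.
\end{proof}

\subsection{Failure of polystability}

The following example is the graded object of the first step of the canonical unipotent variation of mixed Hodge structure of Hain--Zucker \cite{HZ}. Nonsplit periodic de Rham bundles on an affine curve were observed in \cite[\S1]{KS2}.

\begin{proposition}\label{prop:counterexample}
On every complex curve of genus $g\geq1$ there is a one-periodic graded Higgs bundle of rank $2g+1$ which is not polystable, and hence not motivic.
\end{proposition}

\begin{proof}
Put $H=H^1(C,\sO_C)$ and $H'=H^0(C,K_C)$. Let $E^1$ be the universal extension of $\sO_C$ by $H^\vee\otimes\sO_C$, and let $E^0=H'^\vee\otimes\sO_C$. Let $\theta$ be the composite
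$$
E^1\to\sO_C\to H'^\vee\otimes K_C,
$$
where the second map is the tautological section. Then $E=E^1\oplus E^0$ is an extension of $(\sO_C,0)$ by $(\sO_C,0)^{\oplus2g}$ with nonzero Higgs field. So it is not polystable. The construction commutes with base change, and it remains to prove one-periodicity for any $C/k$ and any $\tilde C$.

Every map $E^1\to\sO_C$ is a multiple of the projection, and no nonzero map $E^0\to\sO_C$ kills the image of $\theta$. So $\Hom(E,(\sO_C,0))$ has dimension one. Hence $V=\IC_{\tilde C}(E)$ is an extension of $(\sO_C,d)$ by $(\sO_C,d)^{\oplus2g}$, and $\Hom(V,(\sO_C,d))$ has dimension one. The connecting map $k^{2g}\to H_{dR}:=H^1_{dR}(C)$ is therefore injective, hence bijective. Thus $V$ is the universal extension of $(\sO_C,d)$ by $H_{dR}^\vee\otimes(\sO_C,d)$.

As an extension of vector bundles, $V$ has class the projection $H_{dR}\to H$. It is therefore the pushout of $E^1$ along $H^\vee\subset H_{dR}^\vee$. Take $Fil^1=E^1\subset V$, so that $V/Fil^1=E^0$. The graded Higgs field kills the flat subbundle $H^\vee\otimes\sO_C$, so it is given by an element of $H'^\vee\otimes H'$. This element is the connection form of $V/(H^\vee\otimes\sO_C)=\sO_C\oplus E^0$, whose extension class is the inclusion $H'\subset H_{dR}$. So it is the identity up to sign, and $\Gr V\cong E$.
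\end{proof}

\appendix
\section{Simpson's leaves in families}

This appendix records the facts on filtered flat bundles used above. Over $\C$, the two lemmas go back to Simpson \cite{Sim10} and Collier--Wentworth \cite{CW}. We include proofs because we need them over imperfect fields and over $A$.

\begin{lemma}\label{lem:leading}
Let $C$ be a curve over a field $\K$.
\begin{itemize}
\item[(i)] Let $V,V'$ be flat bundles with Hodge filtrations whose graded objects are stable of degree zero. Then every nonzero morphism of flat bundles $V\to V'$ is a filtered isomorphism, up to shift. The same holds for Higgs bundles with finite increasing filtrations $W$ such that $\theta W_j\subset W_{j-1}\otimes K_C$, the graded objects carrying the induced fields of degree $-1$.
\item[(ii)] Let $V$ be a flat bundle of degree zero on $C$. A Hodge filtration of $V_{\bar\K}$ with stable graded object is defined over $\K$.
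\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $u\neq0$, let $e$ be the largest integer with $u(Fil^j)\subset Fil^{j+e}$ for all $j$. Then $u$ induces a nonzero Higgs morphism $\Gr V\to\Gr V'$ of degree $e$. By stability it is an isomorphism, and the claim follows. The proof for $W$ is the same.

(ii) The filtration is defined over a finite extension $\K'$. Let $R$ be a local factor of the artinian ring $\K'\otimes_\K\K'$, and compare the two pulled back filtrations of $V_R$. Over the residue field they agree by (i); there is no shift, as corresponding terms have equal ranks. Their common graded object over the residue field has no Higgs endomorphisms of negative degree. Filtering by powers of the maximal ideal, we see that there are no nonzero Higgs morphisms of negative degree between the two graded objects over $R$. So the integer $e$ attached to the identity of $V_R$ is $\geq0$ in both directions. Hence the filtrations agree, and faithfully flat descent applies.
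\end{proof}

\begin{lemma}\label{lem:leaf}
In Setup \ref{setup}, consider the functor sending an $A$-algebra $R$ to the set of isomorphism classes of $(V,\nabla,Fil,\iota)$. Here $(V,\nabla)$ is a relative flat bundle on $\sC_R$, $Fil$ is a Griffiths transverse filtration by subbundles, and $\iota\colon\Gr V\cong\sE_R$ is an isomorphism of graded Higgs bundles. After shrinking $S$, this functor is represented by an affine space $\sL$ over $S$.
\end{lemma}

\begin{proof}
On each fibre, stability gives $\mathbb H^0(\sK_i)=0$ for $i\neq0$. By Serre duality, $\mathbb H^2(\sK_i)=0$ for $i\neq1$, and the trace identifies $\mathbb H^2(\sK_1)$ with $H^1(K_C)$. Shrink $S$ so that $\sC$ is covered by two affine opens $U_0,U_1$. Let $P_i^0\xrightarrow{\delta}P_i^1\xrightarrow{\delta}P_i^2$ be the total \v Cech complex of $\sK_i$. By generic freeness we may assume that its terms and its cohomology are free over $A$. It then splits, and for $i\geq1$ we can write
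$$
P_i^1=\delta P_i^0\oplus H_i\oplus N_i .
$$
Here $H_i\subset\ker\delta$ is free of finite rank, and $\delta$ is split injective on $P_i^0$ and on $N_i$.

Fix connections $D_j$ on $\sE|_{U_j}$ preserving the grading. After splitting its filtration over each $U_j$, an object over $R$ is given by connections $D_j+\theta+\sum_{i\geq1}a_{j,i}$ and a gluing map $1+\sum_{i\geq1}u_i$, where
$$
x_i=(u_i,a_{0,i},a_{1,i})\in P_i^1\otimes R .
$$
Sorted by degree, the compatibility of these data reads
$$
\delta x_1=\pm(D_0-D_1),\qquad \delta x_i=Q_i(x_1,\dots,x_{i-1})\quad(i\geq2),
$$
with $Q_i$ polynomial. The right-hand sides always lie in the image of $\delta$. For $i\geq2$ this holds because $\mathbb H^2(\sK_i)=0$. For $i=1$ it holds because the trace of the class of $D_0-D_1$ is $\pm\deg\sE=0$.

A change of the splittings whose lowest term is $\gamma\in P_i^0\otimes R$ leaves $x_1,\dots,x_{i-1}$ unchanged and adds $\pm\delta\gamma$ to $x_i$. So there is exactly one choice of splittings with $x_i\in(H_i\oplus N_i)\otimes R$ for all $i$. The components in $H_i\otimes R$ are then arbitrary, and the equations determine those in $N_i\otimes R$. Thus $\sL$ is the affine space attached to $\bigoplus_{i\geq1}H_i$.
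\end{proof}

\begin{theorem}[Dimakis--Schulz \cite{DS} for $r=2$; Hu {\cite[Theorem 1.1]{Hu}}]\label{thm:closed}
Let $E$ be a stable graded Higgs bundle of rank $r$ and degree zero on a complex curve $C$ of genus $g\geq2$. The set $L_E$ of flat bundles having a Hodge filtration with graded object $E$ is Zariski closed in the moduli space $M_{dR}(C,r)$.
\end{theorem}

\begin{corollary}\label{cor:closed}
For $C=\sC\times_A\C$, the classifying morphism $\sL\times_A\C\to M_{dR}(C,r)$ is a closed immersion.
\end{corollary}

\begin{proof}
Its image is $L_E$, where $E=\sE\times_A\C$. It is injective by Lemma \ref{lem:leading}(i), since the automorphisms of $E$ are scalars. The variety $L_E$ is smooth: it is the fibre $\lambda=1$ of a Bia{\l}ynicki-Birula cell in the smooth locus of the Hodge moduli space \cite{Sim10,CW}. By Zariski's main theorem the morphism is an isomorphism onto $L_E$, which is closed by Theorem \ref{thm:closed}.
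\end{proof}

\begin{thebibliography}{BGMW}

\bibitem[BGMW]{BGMW} I. Biswas, S. Gupta, M. Mj, J. P. Whang, Surface group representations in $\mathrm{SL}_2(\C)$ with finite mapping class orbits, Geom. Topol. 26 (2022), 679--719.

\bibitem[CW]{CW} B. Collier, R. Wentworth, Conformal limits and the Bia{\l}ynicki-Birula stratification of the space of $\lambda$-connections, Adv. Math. 350 (2019), 1193--1225.

\bibitem[DS]{DS} P. Dimakis, S. Schulz, On a conjecture of Simpson, arXiv:2410.12945.

\bibitem[EK]{EK} H. Esnault, M. Kerz, A non-abelian version of Deligne's fixed part theorem, preprint, 2024.

\bibitem[GL]{GL} R. G\'erard, A. H. M. Levelt, Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires, Ann. Inst. Fourier 23 (1973), 157--195.

\bibitem[HZ]{HZ} R. Hain, S. Zucker, Unipotent variations of mixed Hodge structure, Invent. Math. 88 (1987), 83--124.

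\bibitem[Hi]{Hi} N. Hitchin, The self-duality equations on a Riemann surface, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem[Hu]{Hu} T. Hu, Simpson's closedness conjecture in arbitrary rank, arXiv:2610.03542.

\bibitem[KS]{KS} R. Krishnamoorthy, M. Sheng, Periodicity of Hitchin's uniformizing Higgs bundles, arXiv:2011.03272.

\bibitem[KS2]{KS2} R. Krishnamoorthy, M. Sheng, Periodic de Rham bundles over curves, arXiv:2011.03268.

\bibitem[LL1]{LL1} Y. H. J. Lam, D. Litt, Algebraicity and integrality of solutions to differential equations, arXiv:2501.13175.

\bibitem[LL2]{LL2} Y. H. J. Lam, D. Litt, $p$-curvature and non-abelian cohomology, arXiv:2601.07933.

\bibitem[LSYZ]{LSYZ} G. Lan, M. Sheng, Y. Yang, K. Zuo, Uniformization of $p$-adic curves via Higgs--de Rham flows, J. Reine Angew. Math. 747 (2019), 63--108.

\bibitem[LSZ15]{LSZ15} G. Lan, M. Sheng, K. Zuo, Nonabelian Hodge theory in positive characteristic via exponential twisting, Math. Res. Lett. 22 (2015), 859--879.

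\bibitem[LSZ19]{LSZ19} G. Lan, M. Sheng, K. Zuo, Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups, J. Eur. Math. Soc. 21 (2019), 3053--3112.

\bibitem[LaL]{LaL} A. Landesman, D. Litt, Canonical representations of surface groups, Ann. of Math. 199 (2024), 823--897.

\bibitem[La]{La} S. Langton, Valuative criteria for families of vector bundles on algebraic varieties, Ann. of Math. 101 (1975), 88--110.

\bibitem[LS]{LS} M. Li, M. Sheng, Characterization of Beauville's algebraic numbers via Hodge theory, Int. Math. Res. Not., doi:10.1093/imrn/rnab211; arXiv:2009.14529.

\bibitem[MS]{MS} V. B. Mehta, V. Srinivas, Varieties in positive characteristic with trivial tangent bundle, with an appendix by M. V. Nori and V. Srinivas, Compositio Math. 64 (1987), 191--212.

\bibitem[MoS]{MoS} S. Mochizuki, A theory of ordinary $p$-adic curves, Publ. Res. Inst. Math. Sci. 32 (1996), 957--1152.

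\bibitem[MoT]{MoT} T. Mochizuki, Kobayashi--Hitchin correspondence for tame harmonic bundles II, Geom. Topol. 13 (2009), 359--455.

\bibitem[OV]{OV} A. Ogus, V. Vologodsky, Nonabelian Hodge theory in characteristic $p$, Publ. Math. IH\'ES 106 (2007), 1--138.

\bibitem[PY]{PY} X. Pan, J. Yu, Lift-independence problem in the $p$-adic Simpson correspondence for curves, arXiv:2605.29947.

\bibitem[Sim97]{Sim97} C. Simpson, The Hodge filtration on nonabelian cohomology, Proc. Sympos. Pure Math. 62, Part 2 (1997), 217--281.

\bibitem[Sim10]{Sim10} C. Simpson, Iterated destabilizing modifications for vector bundles with connection, Contemp. Math. 522 (2010), 183--206.

\end{thebibliography}

\end{document}
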